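\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CT}{\mathcal{T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\allowdisplaybreaks
\title{Finite time singularities of frame hydrodynamics\\ for biaxial nematic liquid crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
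We prove that smooth solutions of the frame hydrodynamics for biaxial nematics in $\R^2$ can blow up in finite time, whatever the viscous coefficients are. This holds for an open set of elastic constants containing all three-constant energies. In the one-constant case we find the sharp energy threshold for global regularity. For another open set of elastic constants, an open set of initial data blows up, although $\pi_2(SO(3))=0$. For arbitrary elastic constants we give two sufficient conditions for blow-up in terms of static solutions.
\end{abstract}

\section{Introduction}

A biaxial nematic has three preferred directions at each point. Its state is therefore an orthonormal frame $p\in SO(3)$, whereas a uniaxial nematic is described by one unit vector. Its flow is governed by the frame hydrodynamics, which couples the Navier--Stokes equations to a quasilinear parabolic system for $p$. We ask whether a smooth planar flow can become singular.

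For uniaxial nematics this question goes back to the harmonic map heat flow. Struwe \cite{Str} constructed global weak solutions on surfaces, and Chang, Ding and Ye \cite{CDY} showed that singularities do occur. Sharp constructions are given in \cite{RS,DPW}, and Topping \cite{Top2} found examples of another kind for specially designed targets. For the simplified Ericksen--Leslie system, blow-up was proved in dimension three in \cite{HLLW}. In dimension two it was proved by Lai, Lin, Wang, Wei and Zhou \cite{LLWWZ}, with one elastic constant, no Leslie stress and a small coupling parameter. A singular Poiseuille flow of the model with inertia is constructed in \cite{CHX} for special coefficients.

The biaxial system was derived from a molecular theory by Li and Xu \cite{LX}, and a simplified version was analyzed in \cite{LLW}. For the full system, Li, Wang and Xu \cite{LWX} proved local well-posedness and constructed global weak solutions in $\R^2$ with at most finitely many singular times. Uniqueness of these solutions is proved in \cite{LWX2}, and global strong solutions are studied in \cite{FLZ}. These works leave open whether a singular time ever occurs.

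We show that it does. If all coefficients happen to be invariant under rotations about one axis of the frame, there are equivariant solutions with zero velocity, which obey a scalar equation like the one in \cite{CDY}. A truly biaxial material has no such reduction and no maximum principle. The coupling to the fluid is not small, and it enters at the highest order. Moreover $\pi_2(SO(3))=0$, so no topological degree keeps a concentrating structure from unwinding.

Our main construction places a small static solution, called a bubble, inside a smooth background flow. The interaction energy is linear in the size of the bubble. For harmonic maps this was used by Brezis and Coron \cite{BC}, and it underlies the estimates of Topping \cite{Top1} and Rupflin \cite{Rup}. We combine it with a relative energy inequality in the spirit of \cite{Daf}. This forces the bubble to shrink, but does not show that it collapses in finite time. The new step is to improve the background repeatedly while keeping the solution fixed. Each improvement halves the relative energy, and the times needed are summable. No parabolic gluing and no knowledge of the blow-up rate are required. A second mechanism rests on a neck estimate for anisotropic energies. For harmonic maps, such an estimate and its use to force finite time singularities go back to Qing and Tian \cite{QT}; see also \cite{Top2}.

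We regard a frame $p=(n_1,n_2,n_3)$ as a matrix with columns $n_i$. For $\vp\in\R^3$, $\hat\vp$ is the skew matrix with $\hat\vp y=\vp\times y$. For a matrix $A$, $\zeta(A)\in\R^3$ is defined by $\hat\zeta(A)=\frac12(A-A^T)$. Polar coordinates are $(r,\theta)$, and $\|\cdot\|_k$ is the norm of $L^k(\R^2)$. A subscript $(h)$ denotes convolution with a radial mollifier of width $h$. The derivative of a functional of frames is written $dF(p)[\vp]=\frac{d}{ds}F(pe^{s\hat\vp})|_{s=0}$.

\subsection{Frame hydrodynamics}

All fields depend on $x\in\R^2$. The elastic energy has twelve positive constants $K=(K_i,K_{ji})$:
\begin{equation}\label{F}
F(p)=\frac12\int_{\R^2}\sum_{i=1}^3\Big(K_i(\dv n_i)^2+\sum_{j=1}^3K_{ji}(n_j\cdot\curl n_i)^2\Big)dx .
\end{equation}
Its rotational derivative $L=L(p)\in\R^3$ is defined by $dF(p)[\vp]=\int L\cdot\vp$. After the time derivatives are eliminated from the stress, the system of \cite{LX,LWX} reads
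\begin{align}
&\partial_tp+v\cdot\nabla p=p\hat\Theta,\qquad \Theta_k=B_k\cdot\nabla v-L_k/\chi_k,\label{eqp}\\
&\partial_tv+v\cdot\nabla v+\nabla\Pi=\eta\Delta v+\dv\Big(\mathbb V\nabla v+\sum_kL_kB_k\Big)+\mathfrak F,\qquad \dv v=0.\label{eqv}
\end{align}
Here $v=(v_1,v_2,0)$, and as in \cite{LWX} only the first two components of the momentum equation are kept. Further, $(\nabla v)_{ij}=\partial_jv_i$, $\mathfrak F_i=L\cdot\zeta(p^T\partial_ip)$, and for each cyclic permutation $(k,i,j)$ of $(1,2,3)$,
\[
s_{6-k}=\tfrac12(n_i\otimes n_j+n_j\otimes n_i),\qquad
B_k=\tfrac12(n_i\otimes n_j-n_j\otimes n_i)+\frac{\eta_k}{\chi_k}s_{6-k}.
\]
With $s_1=n_1\otimes n_1-\frac13I$ and $s_2=n_2\otimes n_2-n_3\otimes n_3$, the symmetric operator $\mathbb V=\mathbb V(p)$ is given by
\[
\mathbb VA\cdot A=\beta_1(A\cdot s_1)^2+2\beta_0(A\cdot s_1)(A\cdot s_2)+\beta_2(A\cdot s_2)^2
+\sum_{k=1}^3\Big(\beta_{6-k}-\frac{\eta_k^2}{\chi_k}\Big)(A\cdot s_{6-k})^2 .
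\]
Throughout the paper the viscous coefficients are \emph{arbitrary}, subject only to the dissipativity conditions of \cite{LWX}:
\[
\eta>0,\quad\chi_k>0,\quad\beta_1,\beta_2\ge0,\quad\beta_0^2\le\beta_1\beta_2,\quad\eta_k^2\le\beta_{6-k}\chi_k .
\]
A \emph{solution} satisfies $(p-p_\infty,v)\in C([0,T^*);H^5\times H^4)$ for a constant frame $p_\infty$. It \emph{blows up} if its maximal existence time $T^*$ is finite. Its energy is $E=F(p)+\frac12\|v\|_2^2$.

\subsection{Main results}

Two special cases of \eqref{F} are
\begin{align}
F&=\frac12\int\big(\gamma_1|\nabla n_1|^2+\gamma_2|\nabla n_2|^2+\gamma_3|\nabla n_3|^2\big),\label{three}\\
F&=\frac12\int\Big(\gamma|\nabla n_1|^2+\gamma|\nabla n_2|^2+k_1(\dv n_3)^2\notag\\
&\hspace{6em}+k_2(n_3\cdot\curl n_3)^2+k_3|n_3\times\curl n_3|^2\Big).\label{four}
\end{align}

\begin{theorem}\label{thm1}
There is an open set of elastic constants in $(0,\infty)^{12}$ for which some solution of \eqref{eqp}--\eqref{eqv} blows up. Its data are $v_0=0$ and a smooth frame $p_0$ equal to $I$ outside a compact set. This open set contains the energy \eqref{three} for all $\gamma_i>0$, and the energy \eqref{four} for almost all $(\gamma,k_1,k_2,k_3)\in(0,\infty)^4$.

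If all twelve constants equal $\gamma$, then every solution with $E(0)<32\pi\gamma$ is global, and for every $\ve>0$ some solution with $E(0)<32\pi\gamma+\ve$ blows up.
\end{theorem}

These solutions have two mirror symmetries. For other materials no symmetry is needed, and the singularity survives every small perturbation of the data.

\begin{theorem}\label{thm2}
There are a nonempty open set of elastic constants and a frame $p_\infty$ with the following property. Among the data $(p_0-p_\infty,v_0)\in H^5\times H^4$, those whose solutions blow up contain a nonempty set that is open for the $H^1\times L^2$ topology.
\end{theorem}

Both mechanisms give criteria that apply to all elastic constants. A \emph{bubble} is a smooth nonconstant frame field $\om$ with $L(\om)=0$ and $F(\om)<\infty$. Let $R_1=\mathrm{diag}(-1,1,1)$ and $R_2=\mathrm{diag}(1,-1,1)$. A matrix field $p$, a rotation field $\vp$, or a velocity $v$ is \emph{symmetric} if, for $j=1,2$,
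\[
p(R_jx)=R_jp(x)R_j,\qquad\hat\vp(R_jx)=R_j\hat\vp(x)R_j,\qquad v(R_jx)=R_jv(x).
\]
Of a \emph{symmetric bubble} we also require
\begin{equation}\label{decay}
\om(0)=I,\qquad|\nabla^j(\om-I)|\le C_j(1+r)^{-1-j}\quad(j\ge0).
\end{equation}
Let $\CH$ be the space of symmetric rotation fields with
\[
\|\vp\|_H^2=\int\big(|\nabla\vp|^2+r^{-2}|\vp|^2\big)<\infty .
\]
A symmetric bubble is \emph{nondegenerate} if the kernel in $\CH$ of the second variation of $F$ is spanned by the dilation field $Z=\zeta(\om^Tx\cdot\nabla\om)$. It \emph{has a dipole} if $r|\om-I|$ does not tend to zero at infinity. Its Morse index is not restricted.

\begin{theorem}\label{thm3}
Let the elastic constants be arbitrary, and let $\om$ be a nondegenerate symmetric bubble with a dipole. For every $\ve>0$ there is a smooth frame $p_0$, equal to $I$ outside a compact set, with $F(p_0)<F(\om)+\ve$, such that the solution with data $(p_0,0)$ blows up at a time $T^*<\ve$. There is a scale $\la(t)\to0$ as $t\to T^*$ such that
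\[
\|\nabla p(t)-\nabla[\om(\cdot/\la(t))]\|_2+\|v(t)\|_2<\ve\qquad(0\le t<T^*).
\]
Along a sequence $t_n\to T^*$, $p(\la(t_n)\,\cdot,t_n)\to\om$ locally uniformly in $\R^2\setminus\{0\}$.
\end{theorem}

\begin{theorem}\label{thm4}
Let the elastic constants be arbitrary. If a frame $p_\infty$ is not the limit at infinity of any bubble, then some solution with $v_0=0$ and $p_0-p_\infty\in C_c^\infty$ blows up.
\end{theorem}

We do not prove blow-up for every choice of the twelve constants. Theorems \ref{thm3} and \ref{thm4} show what an exception would require. Every frame would have to be the limit of a bubble, and every symmetric bubble would have to be degenerate or have no dipole.

Section \ref{sec2} collects preliminary estimates. Theorem \ref{thm3} is proved in Section \ref{sec3}, Theorem \ref{thm1} in Section \ref{sec4}, and Theorems \ref{thm2} and \ref{thm4} in Section \ref{sec5}.

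\section{Energy law and preliminary estimates}\label{sec2}

Adding null Lagrangians as in \cite[Section 2]{LWX}, we write $F(p)=\int f(p,\nabla p)$ with $f(p,P)=a(p)[P,P]$. The form $a(p)$ is polynomial in $p\in\R^{3\times3}$ and uniformly positive definite. We use the following local theory.

\begin{proposition}[\cite{LWX}]\label{local}
\begin{enumerate}
\item[(a)] Each datum with $(p_0-p_\infty,v_0)\in H^5\times H^4$ and $\dv v_0=0$ has a unique maximal solution. If data converge in $H^5\times H^4$, their solutions eventually exist on any compact subinterval of the life span of the limit, and converge there in $H^4\times H^3$.
\item[(b)] The dissipation $D=-E'$ satisfies $D\ge c(\|L\|_2^2+\|\nabla v\|_2^2)$.
\item[(c)] There is a functional $\CN$, comparable to $\|p-p_\infty\|_{H^5}^2+\|v\|_{H^4}^2$ and Lipschitz on bounded sets, such that $\frac d{dt}\CN\le C$ as long as $\CN\le1$.
\item[(d)] There is $\ve_1>0$ such that, if $T^*<\infty$, then
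\[
\sup_{x,\ t<T^*}\int_{B_R(x)}(|\nabla p|^2+|v|^2)\ge\ve_1\ \text{ for all }R>0,\qquad
\int_0^{T^*}\!\big(\|\nabla p\|_4^4+\|v\|_4^4\big)=\infty .
\]
\end{enumerate}
\end{proposition}

In the numbering of \cite{LWX}, existence is Theorem 1.1 and (b) is Proposition 2.1. The functional in (c) is $\mathcal E_2$ of Section 3.2, with its lowest order term measured from $p_\infty$. Continuous dependence follows by interpolating between that estimate and the difference estimate of Section 3.1. Part (d) follows from Proposition 4.4 and the differential inequality in Step 1 of its proof.

The system is invariant under $(p,v)\mapsto(R_jp(R_j\cdot)R_j,R_jv(R_j\cdot))$, so symmetric data give symmetric solutions. For a fixed frame field $p_1$, incompressibility gives
\begin{equation}\label{L2}
\Big|\frac d{dt}\|p-p_1\|_2\Big|\le C\sqrt D+\|\nabla p_1\|_\infty\|v\|_2 .
\end{equation}
Put $\Lambda=\partial_pf-\dv\partial_Pf$, so that $\Lambda\cdot p\hat\vp=L\cdot\vp$. Then
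\begin{equation}\label{stress}
\mathfrak F_i=\Lambda\cdot\partial_ip=\partial_j\big(f\delta_{ij}-\partial_ip\cdot\partial_{P_j}f\big),
\end{equation}
and the tensor in parentheses is trace free. The linearization $\CL$ of $L$ at a constant frame is a symmetric elliptic operator with constant coefficients. The gradient of its fundamental matrix $\Phi$ is homogeneous of degree $-1$.

\begin{lemma}\label{H2}
There is $\ve_0>0$ such that every frame $p\in H^3(B_{2R})$ with $\int_{B_{2R}}|\nabla p|^2\le\ve_0$ satisfies
\[
R^2\int_{B_R}|\nabla^2p|^2\le C\int_{B_{2R}}\big(|\nabla p|^2+R^2|L|^2\big).
\]
\end{lemma}

\begin{proof}
We localize the argument of \cite[Proposition 4.2]{LWX}. The part of $\Delta p$ normal to $SO(3)$ is $O(|\nabla p|^2)$, so
$|\Lambda\cdot\Delta p|\le C|L||\nabla^2p|+C|\nabla p|^2(|\nabla^2p|+|\nabla p|^2)$.
Multiply by the square of a cutoff $\phi$ and integrate by parts twice. Since $a$ is positive,
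\[
\int\phi^2|\nabla^2p|^2\le C\int\big(\phi^2|L|^2+\phi^2|\nabla p|^4+|\nabla\phi|^2|\nabla p|^2\big).
\]
The Sobolev inequality $\|u\|_2\le C\|\nabla u\|_1$ for $u=\phi|\nabla p|^2$ absorbs the quartic term.
\end{proof}

We need two consequences.

\emph{(C1)} Let $p,p'$ be frames on $B_R$ with $R\|L(p)\|_{L^2(B_R)}+R\|\nabla p'\|_{L^\infty(B_R)}\le A$. Then $|p(0)-p'(0)|$ is as small as we wish if $\int_{B_R}(|\nabla(p-p')|^2+R^{-2}|p-p'|^2)$ is small enough, depending on $A$ but not on $R$. Indeed, Lemma \ref{H2} gives a scale invariant H\"older bound for $p$ on a smaller concentric disc.

\emph{(C2)} If $\|\nabla p\|_2^2>\ve_0$, we can translate and dilate $p$ so that $\int_{B_2(x)}|\nabla p|^2$ has maximum $\ve_0$, attained at $x=0$. We call such a frame \emph{normalized}. It satisfies $\|\nabla^2p\|_2\le C(\|\nabla p\|_2+\|L\|_2)$. Hence normalized frames with bounded energy and $\|L\|_2\to0$ subconverge in $H^1_{loc}$ to a bubble.

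\section{Collapse of a bubble in a background flow}\label{sec3}

In this section $\om$ is as in Theorem \ref{thm3}, $p_\infty=I$, and all fields are symmetric. Each component of a symmetric rotation field or velocity is odd in $x_1$ or in $x_2$. It therefore has mean zero on circles, which gives the Hardy inequality
\begin{equation}\label{hardy}
\|\vp/r\|_2\le\|\nabla\vp\|_2 .
\end{equation}

\subsection{The energy near the bubble}

The norm $\|\cdot\|_H$, which we also use for matrix fields, is the $H^1$ norm on the cylinder with coordinates $(\log r,\theta)$. Since $r|\nabla\om|\to0$ at both ends, \eqref{hardy} shows that the second variation $\CQ$ of $F$ at $\om$ is a coercive form on $\CH$ plus a compact one. Let $N\ge0$ be its index.

We choose $\vp_1,\dots,\vp_N\in\CH\cap C_c^\infty(\R^2\setminus\{0\})$ and functionals $\ell_0,\dots,\ell_N$ dual to $Z,\vp_1,\dots,\vp_N$. Each $\ell_j$ is integration against a symmetric field in $C_c^\infty(\R^2\setminus\{0\})$. We require that $\CQ$ be negative definite on the span of the $\vp_j$, and that, with $S\psi=\psi-2\sum_{j\ge1}\ell_j(\psi)\vp_j$,
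\begin{equation}\label{Q}
\CQ(\psi,\psi)+C\sum_{j\ge0}\ell_j(\psi)^2\ge c\|\psi\|_H^2,\qquad
\CQ(\psi,S\psi)+C\ell_0(\psi)^2\ge c\|\psi\|_H^2 .
\end{equation}
These conditions hold for the negative eigenvectors and the spectral coordinates, and they are open. So the choice is possible by density. For a frame $q$ we put $\ell_j[q]=\ell_j(\zeta(\om^Tq))$.

\begin{lemma}\label{near}
There is $\rho_0>0$ such that every symmetric frame $q=\om+\xi$ with $\|\xi\|_H\le\rho_0$ satisfies
\begin{equation}\label{near1}
c\|\xi\|_H^2-C\sum_{j\ge0}\ell_j[q]^2\le F(q)-F(\om)\le C\|\xi\|_H^2 .
\end{equation}
If also $\|\xi\|_\infty\le\rho_0$, then, with $\psi=\zeta(\om^Tq)$,
\begin{gather}
c\|\xi\|_H^2\le dF(q)[S\psi]+C\ell_0[q]^2,\label{near2}\\
|dF(q)[Z]|\le C\|\xi\|_H^2,\qquad|dF(q)[\vp]|\le C\|\xi\|_H(\|\vp\|_H+\|\vp\|_\infty).\label{near3}
\end{gather}
\end{lemma}

\begin{proof}
Since $L(\om)=0$, we have $\Lambda(\om)=\om\Sigma$ with $\Sigma=\Sigma^T$, and $r^2\Sigma\to0$ at both ends. The constraint gives $\om^T\xi+\xi^T\om=-\xi^T\xi$. So the linear term of the energy is $\int\Lambda\cdot\xi=-\frac12\int\Sigma\cdot\xi^T\xi$. Sobolev's inequality on the cylinder now yields
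\[
F(q)-F(\om)=\int a(q)[\nabla\xi,\nabla\xi]+\mathcal K(\xi)+O(\|\xi\|_H^3),
\]
where $\mathcal K$ is a weakly continuous quadratic form. This proves the upper bound.

If the lower bound fails, there are $\xi_n\to0$ with $F(q_n)-F(\om)+n\sum\ell_j[q_n]^2<\|\xi_n\|_H^2/n$. A weak limit of $\xi_n/\|\xi_n\|_H$ has the form $\om\hat\vp$, with $\ell_j(\vp)=0$ for all $j$. Along a subsequence $a(q_n)\to a(\om)$ boundedly and almost everywhere, so lower semicontinuity gives $\CQ(\vp,\vp)\le0$. By \eqref{Q}, $\vp=0$. The expansion then gives $\|\nabla\xi_n\|_2=o(\|\xi_n\|_H)$, and compactness gives $\||\nabla\om||\xi_n|\|_2=o(\|\xi_n\|_H)$. Apply \eqref{hardy} to the skew part of $\om^T\xi_n$; the remaining part is quadratic in $\xi_n$. We obtain $\|\xi_n/r\|_2=o(\|\xi_n\|_H)$, a contradiction.

If $\|\xi\|_\infty$ is small, then $\om^Tq$ is a smooth function of $\psi$, and $\|\psi\|_H$ is comparable to $\|\xi\|_H$. With $\Psi=|\nabla\psi|+|\psi|/r$, Taylor's formula gives
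\[
|dF(q)[\vp]-\CQ(\psi,\vp)|\le C\int\Psi\,\big(|\psi||\nabla\vp|+\Psi|\vp|\big).
\]
This implies \eqref{near3}, because $\CQ(\psi,Z)=0$ and $|Z|+r|\nabla Z|\le C$. It implies \eqref{near2} by \eqref{Q}, because $\|S\psi\|_\infty\le C\rho_0$.
\end{proof}

Suppose that $\|p(\mu\,\cdot)-\om\|_H$ is small for some $\mu>0$. Since $\ell_0(Z)=1$, the implicit function theorem gives a unique scale $\la=\la(p)$ with $\la/\mu$ near $1$ such that
\[
\ell_0[p(\la\,\cdot)]=0,\qquad\text{and then}\quad|\la/\mu-1|\le C|\ell_0[p(\mu\,\cdot)]| .
\]
It does not depend on $\mu$, since any two possible values of $\mu$ have ratio near $1$. The unstable coordinates of $p$ are $z(p)=(\ell_j[p(\la\,\cdot)])_{j=1}^N$.

\subsection{Interaction with a background}

Let $g=\CL\zeta(\om)$ and $M=\int g\otimes x$. Since $L(\om)=0$, \eqref{decay} gives $|g|\le C(1+r)^{-4}$, and $\int g=0$ by symmetry. The bubble has a dipole exactly when $M\ne0$. Indeed, if $M=0$, then $\nabla\zeta(\om)=\nabla\Phi*g=O(r^{-3}\log r)$. Conversely, if $\om-I=o(1/r)$, testing $g$ with a truncated linear field gives $M=0$.

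Fix a symmetric rotation field $b_0\in C_c^\infty(B_1)$ equal to $-Mx/|M|^2$ near the origin. Then
\begin{equation}\label{Gamma}
\Gamma(\la)=-\int b_0(\la x)\cdot g(x)\,dx\quad\text{is $C^1$ on $[0,1]$},\qquad\Gamma(0)=0,\quad\Gamma'(0)=1 .
\end{equation}
We fix a small $\ve>0$, and then take $\rho>0$ sufficiently small depending on $\ve$. Put $p_*=e^{\ve\hat b_0}$. A \emph{background} is a symmetric pair $(\bar p,\bar v)$ with
\[
\dv\bar v=0,\qquad\CN(\bar p,\bar v)\le1,\qquad\|\bar p-p_*\|_{H^3}\le\rho .
\]

With $m=\min(r,1)$, define the norms
\[
\|\xi\|^2=\int\big(|\nabla\xi|^2+m^{-2}|\xi|^2\big),\qquad
\|\xi\|_*^2=\int\big(m|\nabla\xi|^2+m^{-1}|\xi|^2\big)\le\|\xi\|^2 .
\]
For small $\la$, let $\om_\la$ equal $\om(\cdot/\la)$ in $B_1$, and $\exp(\phi\log\om(\cdot/\la))$ outside. Here $\phi$ is a radial cutoff equal to $1$ on $B_{3/2}$ and supported in $B_2$. Put $Z_\la=\zeta(\om_\la^T\la\partial_\la\om_\la)$. By \eqref{decay}, $m|\nabla\om_\la|+|Z_\la|\le C$ and
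\begin{equation}\label{sizes}
\|\om_\la-I\|_*+\|Z_\la\|_*\le C\la^{1/2},\qquad\|\om_\la-I\|_2+\|Z_\la\|_2\le C\la^{3/4}.
\end{equation}
The truncation errors $\om_\la-\om(\cdot/\la)$ and $Z_\la+Z(\cdot/\la)$ are $O(\la)$ in both $\|\cdot\|_H$ and $\|\cdot\|_\infty$.

Let $\CT$ be the set of symmetric frames with $p-I\in H^5$ for which $\la=\la(p)$ is defined and $\la+\|p_*^Tp-\om_\la\|^2<\rho^2$. On $\CT$ we have $\|p(\la\,\cdot)-\om\|_H\le C\ve$. For $p\in\CT$ and a background, write $\bar L=L(\bar p)$ and
\begin{gather*}
q=\bar p^Tp=\om_\la+\xi,\qquad W(q)=F(\bar pq)-F(\bar p)-\int\bar L\cdot\zeta(q),\\
X=\la+\|\xi\|^2,\qquad Y=\|p-\bar p\|_2=\|q-I\|_2,\qquad G=\|L-\bar L\|_2 .
\end{gather*}
Then $|z|^2+Y^2+\|q-I\|_*^2\le CX$ and $X\le C\rho^2$. Directly from the definition,
\begin{equation}\label{dW}
dW(q)[\vp]=\int(L-\bar L)\cdot\vp+O\Big(\int|q-I||\vp|\Big).
\end{equation}

\begin{proposition}\label{static}
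With constants that depend on $\ve$ but not on $\rho$,
\begin{gather}
cX-C(|z|^2+Y^2)\le W(q)-F(\om)\le CX,\label{st1}\\
X\le C(GY+Y^2+G^4).\label{st2}
\end{gather}
\end{proposition}

\begin{proof}
In this proof $C$ and $c$ do not depend on $\ve$.

{\bf Step 1}. {\it Structure of the interaction}. On $SO(3)$ we have $\hat\zeta(q)=(q-I)+\frac12(q-I)^T(q-I)$. With this expression for $\hat\zeta$, $W$ has the density
\begin{equation}\label{dens}
f(\bar pq,\nabla(\bar pq))-f(\bar p,\nabla\bar p)-f'(\bar p,\nabla\bar p)[\bar p\hat\zeta,\nabla(\bar p\hat\zeta)].
\end{equation}
Write $\bar p=e^{\hat b}$, so that $b(0)=0$ and $\|b-\ve b_0\|_{C^1}\le\ve^2$. The density is a quadratic form in $(\nabla b,\nabla q)$ with coefficients smooth in $(b,q)$. It vanishes to second order at $(q,\nabla q)=(I,0)$, and it equals $f(q,\nabla q)$ when $b\equiv0$. Hence $J=W-F$ has the form
\[
J(q)=\int\big(j_2(x,q)[\nabla q,\nabla q]+j_1(x,q)[\nabla q]+j_0(x,q)\big),
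\]
where $j_1$, $j_0$ and $\partial_qj_0$ vanish at $q=I$. Say that such a functional has size $\sigma$ if $j_2/m$, $j_1$, $j_0$ and their first two $q$-derivatives are bounded by $\sigma$ on the convex hull of $SO(3)$. The Cauchy--Schwarz inequality and $m|\nabla\om_\la|\le C$ then give
\begin{gather}
|J(q)|\le C\sigma\|q-I\|_*^2,\qquad
|dJ(q)[\vp]|\le C\sigma\big(\sqrt X\|\vp\|_*+\|\vp\|_\infty\|\xi\|^2\big),\label{J1}\\
|J(q)-J(\om_\la)|+|dJ(q)[Z_\la]-dJ(\om_\la)[Z_\la]|\le C\sigma\sqrt X\|\xi\|.\label{J2}
\end{gather}
For \eqref{J2}, note that both integrands are at most
\[
C\sigma\big(|\nabla\xi|+|\xi|/m\big)\big(m|\nabla\om_\la|+|\om_\la-I|+m|\nabla Z_\la|+|Z_\la|+|\nabla\xi|+|\xi|\big).
\]

Expanding in $b$, we get $J=\ve J_1+J_2$, where $J_1$ has size $C$, $J_2$ has size $C\ve^2$, and
\[
J_1(q)=\frac d{ds}F(e^{s\hat b_0}q)\Big|_{s=0}-\int\CL b_0\cdot\zeta(q).
\]
The frame $\om_\la$ is critical on the support of $b_0$, so $J_1(\om_\la)=\Gamma(\la)$. By \eqref{Gamma}, \eqref{J1} and \eqref{J2},
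\begin{equation}\label{Jmain}
|J(q)-\ve\la|+|dJ(q)[Z_\la]-\ve\la|\le C\ve^2\la+C\ve\sqrt X\|\xi\| .
\end{equation}

{\bf Step 2}. {\it The energy bounds}. Put $\xi^0=q(\la\,\cdot)-\om$. Then
\[
\|\xi^0\|_H\le\|\xi\|+C\la,\qquad\|\xi\|^2\le C(\|\xi^0\|_H^2+Y^2+\la^{3/2}).
\]
Since $\bar p(0)=I$, we also have $\ell_j[q(\la\,\cdot)]=\ell_j[p(\la\,\cdot)]+O(\la)$. As $F$ is dilation invariant, \eqref{near1} and \eqref{Jmain} give the upper bound in \eqref{st1}, and
\[
W(q)-F(\om)\ge c\|\xi\|^2+\ve\la-C\ve^2\la-C\ve\sqrt X\|\xi\|-C(|z|^2+Y^2+\la^{3/2}).
\]
Young's inequality gives the lower bound when $\ve$, and then $\rho$, are small.

{\bf Step 3}. {\it The gradient bound}. We may assume $G\le1$. Apply (C1) to $p$ and $\bar p\om_\la$ on the discs $B_{m(x)/2}(x)$. This gives $\|\xi^0\|_\infty\le\rho_0$ if $\rho$ is small. Put
\[
\Xi=(G+Y)(Y+\la^{3/4})+\la^{3/2}.
\]

First test with $\vp=\zeta(\om_\la^Tq)-2\sum_{j\ge1}\ell_j[q(\la\,\cdot)]\vp_j(\cdot/\la)$. After rescaling, it differs from $S\psi$ by $O(\la)$ in $\|\cdot\|_H$ and $\|\cdot\|_\infty$. Moreover $\|\vp\|\le C(\|\xi\|+\la)$, $\|\vp\|_\infty\le C$ and $\|\vp\|_2\le C(Y+\la^{3/4})$. By \eqref{dW}, $|dW(q)[\vp]|\le C\Xi$. Since $dF=dW-dJ$, the estimates \eqref{near2}, \eqref{near3} and \eqref{J1} give $\|\xi\|^2\le C\Xi+C\ve\sqrt X\|\xi\|$. Therefore
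\begin{equation}\label{xi}
\|\xi\|^2\le C\Xi+C\ve^2\la .
\end{equation}

Next test with $Z_\la$. We have $|dW(q)[Z_\la]|\le C\Xi$ by \eqref{dW}, and $|dF(q)[Z_\la]|\le C(\|\xi\|^2+\la^2)$ by \eqref{near3}. So \eqref{Jmain} and \eqref{xi} give
\[
\ve\la\le C\Xi+C\|\xi\|^2+C\ve^2\la\le C\Xi+C\ve^2\la .
\]
For small $\ve$ it follows that $X\le C\Xi/\ve$. Young's inequality absorbs the terms of $\Xi$ that contain $\la$, and \eqref{st2} follows.
\end{proof}

From now on constants may depend on $\ve$.

\subsection{Relative energy law}

\begin{proposition}\label{rel}
Let $(p,v)$ and $(\bar p,\bar v)$ be symmetric solutions such that $p(t)\in\CT$ and $(\bar p,\bar v)(t)$ is a background. Put
\[
w=v-\bar v,\qquad\CR=W(q)-F(\om)+\tfrac12\|w\|_2^2,\qquad\CD=G^2+\|w\|_{H^1}^2 .
\]
If $\rho$ is small, then
\begin{equation}\label{releq}
\CR'+c\CD\le C_1\CR+CY^2,\qquad|Y'|\le C(\sqrt\CD+Y).
\end{equation}
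\end{proposition}

\begin{proof}
Put $\CB_pv=(B_k\cdot\nabla v)_{k=1}^3-\zeta(p^Tv\cdot\nabla p)$ and $\chi=\mathrm{diag}(\chi_k)$. Then $\partial_tp=p\hat\Omega$ with $\Omega=\CB_pv-\chi^{-1}L$, and the terms containing $L$ in \eqref{eqv} add up to $-\CB_p^*L$. The fields $\bar v$ and $\bar\Omega$ are bounded in $C^1$ and vanish at the origin, so $|\bar v|+|\bar\Omega|\le Cm$. For any velocity $u$,
\[
|(\CB_p-\CB_{\bar p})u|\le C|q-I|(|u|+|\nabla u|)+C|u||\nabla q| .
\]
By \eqref{hardy}, $\int|w||\nabla q|\le\|w/m\|_2\|m\nabla q\|_2\le C\sqrt{X\CD}$. Hence
\begin{equation}\label{Bdiff}
\|(\CB_p-\CB_{\bar p})\bar v\|_2\le C\sqrt X,\qquad\|(\CB_p-\CB_{\bar p})w\|_1\le C\sqrt{X\CD}.
\end{equation}

The time derivative of $W$ is the sum of $dW(q)[\Omega-\bar\Omega]$ and the derivative along the simultaneous motion $(pe^{s\hat{\bar\Omega}},\bar pe^{s\hat{\bar\Omega}})$. Along this motion $\partial_sq$ is the commutator of $q-I$ and $\hat{\bar\Omega}$. Thus
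\[
|\partial_sq|\le Cm|q-I|,\quad|\partial_s\nabla q|\le C(m|\nabla q|+|q-I|),\quad|\partial_s\bar p|\le Cm,\quad|\partial_s\nabla\bar p|\le C .
\]
The $s$-derivative of \eqref{dens} is therefore at most $C(m|\nabla q|^2+|q-I||\nabla q|+|q-I|^2)$ in absolute value, and its integral is $O(X)$. For the other part, insert
\[
\Omega-\bar\Omega=\CB_pw-\chi^{-1}(L-\bar L)+(\CB_p-\CB_{\bar p})\bar v
\]
into \eqref{dW}. We find
\[
W'\le\int(L-\bar L)\cdot\CB_pw-cG^2+C\sqrt{X\CD}+CX .
\]
The difference of the momentum equations, $\mathbb V\ge0$ and \eqref{Bdiff} give
\[
\tfrac12(\|w\|_2^2)'\le-\int(L-\bar L)\cdot\CB_pw-\eta\|\nabla w\|_2^2+C\|w\|_2^2+C\sqrt{X\CD}.
\]
The coupling terms cancel in the sum. By \eqref{st1}, $\frac12\|w\|_2^2\le\CR+CX$. So $\CR'+2c\CD\le C_1\CR+CX$. Since $X\le C\rho^2$ and $\min(\rho^2,G^4)\le\rho G^2$, \eqref{st2} implies $X\le C(GY+Y^2+\rho G^2)$. This proves the first inequality.

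The second follows from
$\frac12(Y^2)'=\int(p-\bar p)\cdot(p\hat\Theta-\bar p\hat{\bar\Theta}-w\cdot\nabla\bar p)$
and $\|\Theta-\bar\Theta\|_2\le C(\sqrt\CD+Y)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

Fix $\rho$. We choose small numbers $\alpha$, $T$ and $\mu$, in this order. For $\nu\in\R^N$ with $|\nu|\le\alpha$, consider the data
\[
p_0^\nu=p_*\,\om_\mu\exp\Big(\sum_j\nu_j\hat\vp_j(\cdot/\mu)\Big),\qquad v_0=0 .
\]
They lie in $\CT$, and $z(p_0^\nu)=\nu+O(|\nu|^2+\mu)$. Relative to the background $(p_*,0)$, the choice of the $\vp_j$ and \eqref{J1} give
\begin{equation}\label{data}
W(q)-F(\om)\le-c_1|\nu|^2+C\mu,\qquad Y\le C\mu^{3/4}.
\end{equation}

{\bf Step 1}. {\it Trapping}. Here and in Step 2, $o(1)$ refers to $T,\mu\to0$. Let $e(t)=E(t)-F(p_*)-F(\om)$. By \eqref{L2}, $\|p(t)-p_*\|_2=o(1)$ for $t\le T$. So $e(0)\le-c_1|\nu|^2+o(1)$. As long as $p(t)\in\CT$, \eqref{st1} with $\bar p=p_*$ gives
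\begin{equation}\label{trap}
c\big(\la+\|p_*^Tp-\om_\la\|^2\big)+\tfrac12\|v\|_2^2\le C|z|^2+e(t)+o(1).
\end{equation}
If $\alpha$ is small, the solution therefore stays in $\CT$ as long as $|z|\le3\alpha$.

We claim that
\begin{equation}\label{PS}
p_n\in\CT,\ \ \la_n\|L(p_n)\|_2\to0\quad\Longrightarrow\quad p_n(\la_n\cdot)\to\om\ \text{ in }C_{loc}(\R^2\setminus\{0\}),
\end{equation}
where $\la_n=\la(p_n)$. By Lemma \ref{H2}, a subsequence converges weakly in $H^2_{loc}(\R^2\setminus\{0\})$ to a solution $q$ of $L(q)=0$. It satisfies $\|q-\om\|_H\le C\ve$ with $C$ independent of $\ve$, and $\ell_0[q]=0$. By (C1), $\|q-\om\|_\infty\le\rho_0$. So \eqref{near2} gives $q=\om$.

On an annulus of radii comparable to $\la$, the mean of $|\partial_tp|$ is at most
\[
C\la^{-1}\big(\|\Theta\|_2+\|v/r\|_2\|\nabla p\|_2\big)\le C\sqrt D/\la .
\]
Differentiating the definitions of $\la$ and $z$, we obtain
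\begin{equation}\label{speed}
|\la'|+\la|z'|\le C\sqrt D .
\end{equation}
By \eqref{PS}, $\la\sqrt D$ is bounded below where $|z|\ge2\alpha$, so $|z'|\le C_\alpha D$ there. Hence there is $\kappa\in(0,c_1\alpha^2/2)$, independent of $T$ and $\mu$, such that a passage from $|z|=2\alpha$ to $|z|=3\alpha$ dissipates more than $2\kappa$.

Let $\tau(\nu)$ be the largest $t\le\min(T,T^*)$ such that $e(s)-s>-\kappa$ for all $s\in[0,t)$. On $[0,\tau)$ the dissipated energy is at most $\kappa+o(1)$. So $|z|<3\alpha$ and $p\in\CT$ on this interval.

{\bf Step 2}. {\it Choice of the unstable parameters}. We shall show that $\tau(\nu)=T^*$ for some $\nu$. Suppose not. Then $\tau$ is continuous, by Proposition \ref{local}(a) and because $e(t)-t$ is strictly decreasing. So $\nu\mapsto z(p^\nu(\tau(\nu)))$ is continuous. For $|\nu|=\alpha$ we have $\tau=0$, and this map is close to the identity. By Brouwer's theorem it has a zero. (If $N=0$ there is nothing to choose.) At this zero, \eqref{trap} gives $e(\tau)-\tau\ge-o(1)>-\kappa$, so $\tau=T$. We have found a solution on $[0,T]$ with
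\[
p(t)\in\CT\quad(0\le t\le T),\qquad z(p(T))=0 .
\]

{\bf Step 3}. {\it Improving the background}. We keep this solution fixed and prove that $\la(T)=0$, which is absurd. Let $\delta_k=2^{-k}\delta_0$ and $h_k=\delta_k^{1/10}$, with $\delta_0$ so small that $\sum h_k<T$. We construct times $t_k\le\sum_{j<k}h_j$ and solutions $(\bar p_k,\bar v_k)$ on $[t_k,T]$ that are backgrounds at each time, such that, relative to $(\bar p_k,\bar v_k)$,
\begin{equation}\label{ind}
\CR(t_k)\le\delta_k,\qquad Y(t_k)\le h_k\sqrt{\delta_k}.
\end{equation}
We start at $t_0=0$ from $(p_*,0)$. By \eqref{data}, \eqref{ind} holds for $k=0$ if $\mu$ was chosen small enough in terms of $\delta_0$.

Assume \eqref{ind}. Write $\delta=\delta_k$, $h=h_k$ and $A=\int_{t_k}^T\CD$. By \eqref{releq},
\[
Y(t)^2\le C\big(h^2\delta+(t-t_k)A\big).
\]
Since $z(p(T))=0$, \eqref{st1} gives $\CR(T)\ge c\la(T)-CY(T)^2$. Multiply the first inequality of \eqref{releq} by $e^{-C_1(t-t_k)}$ and integrate. This yields $\la(T)+A\le C\delta+CTA$. As $T$ is small,
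\begin{equation}\label{key}
\la(T)+\int_{t_k}^T\CD\le C\delta_k .
\end{equation}

In the rest of this step, $o(\cdot)$ refers to $\delta\to0$, uniformly in $k$ and $\mu$. Since $\int_{h^2}^hds/s=|\log h|$, there is $s\in[h^2,h]$ with $s\,\CD(t_k+s)\le C\delta/|\log h|$. Put $t_{k+1}=t_k+s$. At this time $Y^2\le Cs\delta$, and \eqref{st2} gives
\begin{equation}\label{gain}
X\le C\Big(\frac\delta{|\log h|^{1/2}}+h\delta+\frac{\delta^2}{h^4}\Big)=o(\delta),\qquad h^2\|w\|_{H^1}^2=o(\delta).
\end{equation}
At time $t_{k+1}$ we move the low frequencies of the error into the background:
\[
b=\zeta(\xi)_{(h)},\qquad\bar p_{k+1}=\bar p_ke^{\hat b},\qquad\bar v_{k+1}=\bar v_k+w_{(h)} .
\]
We let this pair evolve by the system. The change is small, because
\[
\|b\|_{H^5}+\|w_{(h)}\|_{H^4}\le Ch^{-4}\sqrt\delta=Ch .
\]
Between changes, $\CN$ and $\|\bar p-p_*\|_{H^3}$ grow at a bounded rate, by Proposition \ref{local}(c) and \eqref{eqp}. Their total growth since time $0$ is thus at most $CT+C\sum h_j\le2CT$. Initially $\CN\le\frac12$, as $\ve$ is small. So for small $T$ the new solution exists up to time $T$ and remains a background.

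It remains to check \eqref{ind} at $t_{k+1}$. The scale $\la$ does not depend on the background. The new error is $\xi^+=\xi+(e^{-\hat b}-I)q$. By \eqref{hardy}, $\|b\|\le C\|\xi\|$. Also $\|b\|_\infty\le1$ and $|\nabla q|\le C/m+|\nabla\xi|$. Hence $\|\xi^+\|\le C\|\xi\|$, and \eqref{st1} and \eqref{gain} give
\[
\CR^+\le CX+\tfrac12\|w-w_{(h)}\|_2^2=o(\delta).
\]
The identity $q+q^T-2I=-(q-I)^T(q-I)$ gives $|q-I-\hat\zeta(\xi)|\le C(|\om_\la-I|+|\xi|^2)$. Therefore
\begin{align*}
Y^+=\|q-e^{\hat b}\|_2&\le C\big(\la^{3/4}+\|\xi\|_4^2+\|\zeta(\xi)-b\|_2\big)\\
&\le C\big(\la^{3/4}+\|\xi\|^2+h\|\xi\|\big)=o(h\sqrt\delta).
\end{align*}
If $\delta_0$ is small, \eqref{ind} holds for $k+1$. So \eqref{key} holds for every $k$, and $\la(T)=0$. This is the desired contradiction.

{\bf Step 4}. {\it Description of the singularity}. Some solution of the family thus has $T^*\le T$ and stays in $\CT$ on $[0,T^*)$. By \eqref{trap}, $\|v\|_2\le C\rho$. By \eqref{speed}, $\la(t)$ has a limit at $T^*$. If the limit were positive, all sufficiently small discs would carry energy at most $C\rho^2<\ve_1$, contrary to Proposition \ref{local}(d). So $\la(t)\to0$, and $\la(t)^2\le C(T^*-t)$ by \eqref{speed}. Since $D$ is integrable, $(T^*-t_n)D(t_n)\to0$ for some $t_n\to T^*$, and \eqref{PS} applies. Finally $E(0)\le F(\om)+F(p_*)+o(1)$. Since $\ve$, $T$ and $\mu$ can be taken arbitrarily small, the theorem follows. \qed

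\section{Construction of bubbles and the energy threshold}\label{sec4}

\subsection{Nondegenerate bubbles with a dipole}

\begin{lemma}\label{open}
The set of elastic constants that admit a nondegenerate symmetric bubble with a dipole is open.
\end{lemma}

\begin{proof}
Put $s=\log r$. Let $\mathcal X^k$ be the space of symmetric rotation fields on the cylinder whose derivatives up to order $k$, multiplied by $e^{3|s|/4}$, are square integrable. The map $(K,\vp)\mapsto r^2L_K(\om e^{\hat\vp})$ is real analytic from $(0,\infty)^{12}\times\mathcal X^4$ to $\mathcal X^2$. Its linearization in $\vp$ is elliptic and formally self-adjoint, and it tends exponentially to $r^2\CL$ at both ends.

Homogeneous solutions of $\CL\vp=0$ in $\R^2\setminus\{0\}$ have integer degree. Those of degree zero, with logarithms allowed, are spanned by the constants and the columns of $\Phi$, and no nonzero one is symmetric. So there are no indicial roots with real part in $(-1,1)$. By \cite{LM}, the linearization is Fredholm for all weights in this interval, with the same kernel and index. By self-adjointness the index is zero, and $Z$ spans the kernel and the cokernel.

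Write $\ell_0(\vp)=\int\phi_0\cdot\vp$. For nearby $K$, the implicit function theorem solves
\[
L_K(\om e^{\hat\vp})=\sigma\phi_0,\qquad\ell_0(\vp)=0
\]
for $(\vp,\sigma)\in\mathcal X^4\times\R$, analytically in $K$. Pair this equation with the dilation field of $\om_K=\om e^{\hat\vp}$, which is close to $Z$. Dilation invariance gives $\sigma=0$. Now $g_K=\CL_K\zeta(\om_K)$ is $O(r^{-1/2})$ near the origin, so $\om_K$ is in $W^{2,3}$ there, and hence smooth. At infinity $g_K=O(r^{-7/2})$ uniformly in $K$. The formula $\nabla\zeta(\om_K)=\nabla\Phi_K*g_K$ and interior estimates then give \eqref{decay}, and $M$ is continuous in $K$. The dimension of the kernel cannot increase under small perturbations.
\end{proof}

We identify the double cover of $SO(3)$ with the unit quaternions $S^3$. We use the following theorem of Meeks, Mira, P\'erez and Ros \cite{MMPR}. \emph{For each left invariant metric on $S^3$ there is an immersed oriented minimal sphere, unique up to left translations. It is embedded, and its Jacobi operator has nullity three. It has a center, a point such that every isometry fixing this point preserves the sphere.}

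\begin{lemma}\label{threelem}
Every energy \eqref{three} has a nondegenerate symmetric bubble with a dipole.
\end{lemma}

\begin{proof}
The energy \eqref{three} is the Dirichlet energy of a left invariant metric that is diagonal in the basis $\mathbf i,\mathbf j,\mathbf k$. The conjugations $c_1$ by $\mathbf i$ and $c_2$ by $\mathbf j$ are isometries, and they cover $p\mapsto R_jpR_j$. Let $\mathcal S$ be the minimal sphere with center $1$. It is invariant under $c_1$ and $c_2$. By uniqueness, some left translation maps $\mathcal S$ to itself and reverses its orientation. The square of this translation has a fixed point on $\mathcal S$, so the translation is $-1$.

Thus the group $\mathbb Z_2^3$ generated by $c_1,c_2,-1$ acts on $\mathcal S$. It acts faithfully, since the fixed set of a nontrivial element is at most a circle. By uniformization, the action is conformally conjugate to that of the diagonal subgroup of $O(3)$ on $S^2$. The free element $-1$ is the antipodal map. So for each $j$, one of $\pm c_j$ acts as a reflection. Conjugation by the left translations $1,\mathbf i,\mathbf j,\mathbf k$ realizes all sign changes of $(c_1,c_2)$. After such a translation of $\mathcal S$, both $c_1$ and $c_2$ act as reflections. Their common fixed points are $\pm1$. Stereographic projection now gives a conformal parametrization $u:\R^2\cup\{\infty\}\to\mathcal S$ with
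\[
u(R_jx)=c_ju(x),\qquad u(0)=-1,\qquad u(\infty)=1 .
\]
Its image $\om$ in $SO(3)$ is a symmetric bubble. It has a dipole because $u$ is an immersion at $\infty$.

An element of the kernel of $\CQ$ defines an equivariant $H^1$ field $V$ along $u$. Test fields can be symmetrized and points have zero capacity, so $V$ is a smooth Jacobi field of the harmonic sphere $u$. The quadratic differential $\langle\nabla_{\partial}V,\partial u\rangle$ is holomorphic on the sphere, hence zero. It follows that the normal part $V^\perp$ solves the Jacobi equation of the minimal surface (see \cite{EM}).

For an imaginary quaternion $\mathbf a\ne0$, the Killing field $\mathbf au$ has no zeros, so it is not everywhere tangent to $\mathcal S$. Since the nullity is three, $V^\perp=(\mathbf au)^\perp$ for a unique $\mathbf a$. Equivariance forces $c_1\mathbf a=c_2\mathbf a=\mathbf a$, so $\mathbf a=0$. Therefore $V$ is tangent, and it comes from a conformal vector field commuting with both reflections. Such a field is a multiple of $x\cdot\nabla$.
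\end{proof}

\begin{lemma}\label{fourlem}
Almost every energy \eqref{four} has a nondegenerate symmetric bubble with a dipole.
\end{lemma}

\begin{proof}
This energy is invariant under $p\mapsto Rp(R^{-1}\cdot)R^{-1}$ for all $R\in O(2)$. The frames $\exp(\vartheta(s)\hat e_\theta)$, $s=\log r$, form a component of the invariant class. By symmetric criticality it suffices to solve the equation in this class. There
\[
r^2f=A(\vartheta)\vartheta_s^2+B(\vartheta)\vartheta_s+U(\vartheta),
\]
with $2\pi$-periodic analytic coefficients. Positivity of $a$ shows that $A>0$ and that $U$ is comparable to $\sin^2(\vartheta/2)$. The gradients $(\hat e_2,0)$ and $(0,-\hat e_1)$ at $p=I$ differ by a quarter turn, so $U(\vartheta)=A(0)\vartheta^2+O(\vartheta^3)$.

The term $B\vartheta_s$ is a null Lagrangian. So the solution of $\vartheta_s=-\sqrt{U/A}$ running from $2\pi$ to $0$ is critical. It satisfies $2\pi-\vartheta\asymp r$ at the origin and $\vartheta\asymp1/r$ at infinity. As in Lemma \ref{open}, it defines a smooth symmetric bubble, and this bubble has a dipole.

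The linearized ordinary differential equation has only one decaying solution up to multiples. The argument of Lemma \ref{open}, applied in the invariant class, shows that the bubble depends analytically on $(\gamma,k_1,k_2,k_3)$ up to dilation. Its linearizations on the whole of $\mathcal X^4$ then form an analytic Fredholm family of index zero. So the degenerate parameters are locally the zeros of an analytic function. Since the parameter set is connected, they form a null set unless all parameters are degenerate. When all constants are equal, $\vartheta=4\arctan(1/r)$ and the bubble lifts to a conformal parametrization of a great sphere. It is nondegenerate by the proof of Lemma \ref{threelem}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

The first assertion follows from Theorem \ref{thm3} and Lemmas \ref{open}--\ref{fourlem}.

Let all constants equal $\gamma$. Then $F(p)=4\gamma\int|\nabla u|^2$, where $u$ is a lift of $p$ to the round $S^3$. The great sphere has $F=32\pi\gamma$, so Theorem \ref{thm3} gives blow-up below $32\pi\gamma+\ve$. Conversely, every bubble lifts to a branched minimal sphere \cite{SU}, whose area is at least $4\pi$. So every bubble has $F\ge32\pi\gamma$.

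We conclude by a rigidity argument of the kind used in \cite{LLZ}. For $E_0<32\pi\gamma$ we claim that
\[
\|\nabla^2p\|_2\le C(E_0)\|L\|_2\qquad\text{whenever }F(p)\le E_0 .
\]
If $\|\nabla p\|_2^2\le\ve_0$, let $R\to\infty$ in Lemma \ref{H2}. Otherwise we may assume that $p$ is normalized, since both sides scale alike. There is no bubble of energy at most $E_0$, so (C2) gives $\|L\|_2\ge c(E_0)$, and the claim follows from the estimate in (C2). Ladyzhenskaya's inequality now gives $\|\nabla p\|_4^4+\|v\|_4^4\le CD$ along a solution with $E(0)\le E_0$. By Proposition \ref{local}(d), the solution is global. \qed

\section{Neck estimate and stable blow-up}\label{sec5}

No symmetry is assumed in this section. If a solution is global, then $t_nD(t_n)\to0$ for some $t_n\to\infty$. Also $\|p(t)-p_\infty\|_2=o(\sqrt t)$, by \eqref{L2}. So the frames $p_n=p(\sqrt{t_n}\,\cdot,t_n)$ satisfy
\begin{equation}\label{late}
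\|L(p_n)\|_2+\|p_n-p_\infty\|_2\to0 .
\end{equation}
We shall derive contradictions from \eqref{late}.

\subsection{An estimate on long annuli}

\begin{lemma}\label{neck}
Given $A>0$ and a compact set of elastic constants, there are $\tau_0,C>0$ with the following property. Suppose that a frame $p\in H^3(B_1)$ satisfies
\[
\int_{B_1}|\nabla p|^2\le A,\qquad\int_{B_1\setminus B_\la}|\nabla p|^2+\|L\|_{L^2(B_1)}\le\tau\le\tau_0 .
\]
Then $\int_{B_{2R}\setminus B_R}|\nabla p|^2\le C\tau(R+\la/R)$ for $\la\le R\le\frac12$. Consequently, the means of $p$ on two such annuli, with $R_1'<R_2'$, differ by at most $C\sqrt\tau\,(R_2'+\la/R_1')^{1/2}$.
\end{lemma}

\begin{proof}
The second assertion follows from the first by the Poincar\'e inequality and dyadic summation. Suppose that the first fails for a sequence with $\tau_n\to0$. Choose $\varrho_n$ to maximize the ratio of the annular energy to $\tau_n(R+\la_n/R)$, so that these maxima tend to infinity. Let $e_n\le\tau_n$ be the energy at $R=\varrho_n$. Then
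\[
\varrho_n\to0,\qquad\la_n/\varrho_n\to0,\qquad\varrho_n\tau_n/e_n\to0,
\]
and the energy at $R=s\varrho_n$ is at most $e_n\max(s,1/s)$.

By Lemma \ref{H2}, a subsequence of $e_n^{-1/2}(p_n(\varrho_n\cdot)-p_n(\varrho_n,0))$ converges in $H^1_{loc}(\R^2\setminus\{0\})$ and locally uniformly. The limit is $u=P\hat\vp$ for a constant frame $P$. It is nonconstant, it solves the linearized system $\CL\vp=0$ at $P$, and $|\nabla\vp|\le Cr^{-1}\max(r,1/r)^{1/2}$. So on the whole plane $\CL\vp$ is a Dirac mass with some coefficient $d\in\R^3$. By Liouville's theorem $\vp-\Phi d$ is constant. Hence $\nabla u$ is homogeneous of degree $-1$, and $r\partial_ru$ is constant.

Let $f_0=a(P)[\nabla u,\nabla u]$, and let $\mathbf t$ be the derivative of $f_0$ with respect to $\partial_ru$. Integration by parts on $\{1<r<2\}$ gives
\[
2\int_{\partial B_1}f_0=\int_{\partial B_1}\mathbf t\cdot\partial_ru .
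\]
On the other hand, \eqref{stress} gives the Pohozaev identity
\[
R\int_{\partial B_R}\Big(f-\partial_rp_n\cdot\partial_{P_j}f\,\frac{x_j}r\Big)=\int_{B_R}x\cdot\mathfrak F=O(R\tau_n).
\]
Average over $R\in[\varrho_n,2\varrho_n]$, divide by $e_n$ and pass to the limit. This gives $\int_{\partial B_1}f_0=\int_{\partial B_1}\mathbf t\cdot\partial_ru$. So $f_0=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Consider the energy with $K_3=1+k$ and all other constants equal to $1$:
\[
F_k(p)=\frac12\int|\nabla p|^2+\frac k2\int(\dv n_3)^2 .
\]
Let $\om=\exp(\vartheta\hat e_r)$ with $\vartheta=4\arctan(1/r)$. It lifts to a conformal parametrization of a great sphere, and $\om e_3=\cos\vartheta\,e_3-\sin\vartheta\,e_\theta$ is divergence free. So $\om$ is a bubble for every $k$, and $F_k(\om)=32\pi$. The energy is invariant under the four-dimensional group $\mathcal G$ generated by translations, dilations, and right multiplication by rotations about $e_3$. Put
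\[
\|\xi\|_S^2=\int\big(|\nabla\xi|^2+(1+r)^{-4}|\xi|^2\big),\qquad d(p)=\inf_{\mathsf g\in\mathcal G}\|\mathsf g\cdot p-\om\|_S .
\]
The norm $\|\cdot\|_S$ is equivalent to that of $H^1(S^2)$.

{\bf Step 1}. {\it Large splay stabilizes the bubble}. The second variation is $\CQ_k(\vp,\vp)=\CQ_0(\vp,\vp)+k\|\mathsf D\vp\|_2^2$, where $\mathsf D\vp=\dv(\om(\vp\times e_3))$. We claim that on $\ker\mathsf D$ the form $\CQ_0$ is nonnegative, and vanishes only on the tangent space of the $\mathcal G$-orbit. Both $\CQ_0$ and $\ker\mathsf D$ are invariant under rotations of the plane. So we may treat the rotational average of $\vp$ and the remainder separately.

The average is $\phi_1(r)e_r+\phi_2(r)e_\theta+\phi_3(r)e_3$, and $\mathsf D\vp=(r\phi_2)'/r$. On $\ker\mathsf D$ we thus have $\phi_2=0$. The variation is then tangent to the frames $\exp(\vartheta(s)\hat e_r)\exp(\varsigma(s)\hat e_3)$, $s=\log r$, for which
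\[
F_0=2\pi\int\big(\vartheta_s^2+4\sin^2\tfrac\vartheta2+\varsigma_s^2\big)ds
=32\pi+2\pi\int\Big(\big(\vartheta_s+2\sin\tfrac\vartheta2\big)^2+\varsigma_s^2\Big)ds .
\]
Here the second variation is nonnegative. It vanishes only on dilations and constant $\varsigma$.

For a great sphere in $S^3$, $\CQ_0$ splits into two parts. The tangential part is nonnegative, with the conformal fields as kernel. The normal part is given by $-\Delta_{S^2}-2$. The only negative eigenfunction is rotation invariant, so $\CQ_0\ge0$ on fields of zero average. Its kernel there is spanned by translations and by left and right rotations about horizontal axes. Translations lie in $\ker\mathsf D$. For a left rotation about $\mathbf a$ plus a right rotation about $\mathbf b$, both horizontal, the variation of $n_3$ is $\mathbf a\times\om e_3+\om(\mathbf b\times e_3)$. Its divergence is
\[
(\cos\vartheta)'\,(\mathbf a\times e_3)\cdot e_r+\frac{1-\cos\vartheta}r\,(\mathbf b\times e_3)\cdot e_r .
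\]
If this vanishes, evaluation at $r=1$, where $\vartheta=\pi$, gives $\mathbf b=0$, and then $\mathbf a=0$. The claim is proved.

Impose four linear conditions, given by test fields, that are transverse to the orbit. On the resulting subspace $\CQ_k$ is coercive for large $k$. Otherwise there would be $\vp_k$ with $\|\vp_k\|_S=1$ and $\CQ_k(\vp_k,\vp_k)\le1/k$. A weak limit would lie in $\ker\mathsf D$ and have $\CQ_0\le0$, so it would vanish. This is impossible, since $\CQ_0$ is coercive up to a compact form.

Fix such a $k$. If $d(p)$ is small, the implicit function theorem gives an element of $\mathcal G$ that achieves the four conditions. The compactness argument for \eqref{near1} then applies, with the compact embedding $H^1(S^2)\subset L^2(S^2)$ in place of \eqref{hardy}. It gives $c_2,\rho_2>0$ such that
\begin{equation}\label{locmin}
F_k(p)\ge32\pi+c_2d(p)^2\qquad\text{if }d(p)\le\rho_2 .
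\end{equation}

{\bf Step 2}. {\it An open set of trapped data}. Let $p_\infty=\exp(\frac\pi2\hat e_2)$, so that $p_\infty e_3=e_1$. For small $\rho<\rho_2$, consider the data with
\[
d(p_0)<\rho,\qquad F_k(p_0)+\tfrac12\|v_0\|_2^2<32\pi+\tfrac12c_2\rho^2 .
\]
This set is open in $H^1\times L^2$. It is not empty: cut $\om$ off to $I$ at a large radius, and join $I$ to $p_\infty$ over a very long interval of $\log r$. The extra energy is arbitrarily small.

Let the elastic constants be sufficiently close to those of $F_k$. The energy law then gives $F_k(p(t))<32\pi+c_2\rho^2$. The function $d(p(t))$ is continuous, because $|d(p)-d(p')|\le\|\nabla(p-p')\|_2+C\|p-p'\|_\infty$. By \eqref{locmin}, $d(p(t))<\rho$ for all $t<T^*$.

{\bf Step 3}. {\it The solution is not global}. Otherwise \eqref{late} holds, and $d(p_n)<\rho$. After a translation, there are $\la_n>0$ such that $p_n(\la_n\cdot)$ is $\rho$-close to $\om$ in $\|\cdot\|_S$, up to a right rotation that leaves $n_3$ unchanged. Put $\la_n'=\la_n/\sqrt\rho$. Then $\int_{r>\la_n'}|\nabla p_n|^2\le C\rho$, and the mean of $p_ne_3$ on $\{\la_n'<r<2\la_n'\}$ is within $C\sqrt\rho$ of $e_3$. Since $\|p_ne_3-e_1\|_2\to0$, we have $\la_n'\to0$, and the mean on $\{\frac12<r<1\}$ tends to $e_1$. Lemma \ref{neck} gives $|e_3-e_1|\le C\sqrt\rho$, which is false for small $\rho$. \qed

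\subsection{Proof of Theorem \ref{thm4}}

Choose a smooth family $p_0^\nu(x)$, $\nu\in[0,1]$, equal to $p_\infty$ outside a compact subset of $(0,1)\times\R^2$, that represents a generator of $\pi_3(SO(3))$. Suppose that all solutions with data $(p_0^\nu,0)$ are global. By Proposition \ref{local}(a), the family $p^\nu(t)$ represents the same class for every $t$.

There is $c_3>0$ such that $\max_\nu F(p^\nu(t))\ge c_3$ for all $t$. Otherwise, by the Poincar\'e inequality, the mollifications $p^\nu(t)_{(h)}$ would stay close to $SO(3)$ for all $h>0$. They tend uniformly to $p_\infty$ as $h\to\infty$, so their projections would contract the family. The compact sets $\{\nu:E^\nu(t)\ge c_3\}$ are thus nonempty and decreasing in $t$. Fix $\nu$ in their intersection, and take $t_n$ and $p_n$ as in \eqref{late}.

By \eqref{stress}, $\partial_tv$ is the solenoidal part of $\dv(\Sigma_1+\Sigma_2)$, where $\|\Sigma_1\|_1\le C$ and $\|\Sigma_2\|_2\le C\sqrt D$. Since $v_0=0$,
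\[
\|v(t)\|_2\le\|v_{(h)}\|_2+\|v-v_{(h)}\|_2\le C\big(t/h^2+\sqrt t/h+h\sqrt{D(t)}\big).
\]
Taking $h$ to be a large multiple of $\sqrt{t_n}$, we see that $\|v(t_n)\|_2\to0$. So $F(p_n)\ge c_3/2$ for large $n$.

Decrease $\ve_0$ if necessary, and translate $p_n$ so that $p_n(r_n\cdot)$ is normalized for some $r_n>0$. Then $r_n\to0$, since otherwise (C2), \eqref{late} and interpolation would give $F(p_n)\to0$ along a subsequence. Choose radii $1=r_n^0\ge\dots\ge r_n^J=r_n$, with $J$ fixed, such that $\int|\nabla p_n|^2\le\tau_0/2$ between consecutive radii. Along a subsequence, $p_n(r_n^j\cdot)$ converges weakly in $H^1_{loc}$ to a frame $\om^j$ of finite energy. By Lemma \ref{H2}, outside a finite set the convergence is strong and $L(\om^j)=0$.

We have $\om^0=p_\infty$, and $\om^J$ is nonconstant by (C2). Let $\om^j$ be the first limit different from $p_\infty$. Then $r_n^j/r_n^{j-1}\to0$. By Lemma \ref{neck}, the mean of $\om^j$ on $\{R<r<2R\}$ is within $CR^{-1/2}$ of $p_\infty$. With Lemma \ref{H2}, this shows that $\om^j\to p_\infty$ at infinity. In particular $\om^j$ is nonconstant.

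Finally, apply Lemma \ref{neck} on a small disc around each of the finitely many exceptional points, and let first $n\to\infty$ and then $\la\to0$. The energy of $\om^j$ on the annulus of radius $R$ around the point is $O(R)$. By Lemma \ref{H2}, $\om^j$ is H\"older continuous there, and so it is smooth by elliptic regularity. Thus $\om^j$ is a bubble with limit $p_\infty$, contrary to the hypothesis. \qed

\end{document}
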